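# The HKR map and BV structures on the full Hochschild cohomology of a graded manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cattaneo, Fiorenza and Longoni proved that the Hochschild–Kostant–Rosenberg (HKR) map of a closed graded manifold with a Berezinian volume is an isomorphism of Batalin–Vilkovisky (BV) algebras onto the cohomology of multidifferential cochains. We extend this to arbitrary cochains and noncompact manifolds: HKR is a BV isomorphism onto the full Hochschild cohomology modulo the kernel of the integration pairing. We then show that the quotient cannot be omitted, which answers two questions left open in their paper. In positive dimension the kernel has dimension $2^{2^{\aleph_0}}$ in every degree $\ge2$, so the HKR theorem is false for the abstract algebra $C^\infty(M)$. In dimension at least two, the full Hochschild cohomology has no BV structure compatible with its Gerstenhaber structure.

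## 1. Introduction

Let $N$ be a graded manifold whose body $M$ has dimension $d$. Put $A=C^\infty(N)$, and let $\mathcal V^\bullet$ be the algebra of multivector fields on $N$. Throughout, $HH^\bullet(A)$ is the Hochschild cohomology of $A$ as an abstract $\mathbb R$-algebra. Cochains need not be continuous or local.

### Previous results

Suppose that $M$ is closed and $N$ has a Berezinian volume $v$. The main theorem of Cattaneo, Fiorenza and Longoni [CFL, Theorem 5.3] says that HKR is an isomorphism of BV algebras from $\mathcal V^\bullet$ to the cohomology of multidifferential cochains. The first BV operator is the divergence $\Delta_v$. The second is, following Tradler [T], the adjoint of Connes' operator $B$.

The strongest related results all restrict the cochains.

* **Multidifferential cochains.** The HKR theorem is due to Vey [V] for manifolds and to Cattaneo and Felder [CF] for graded manifolds. For manifolds with a volume form, Willwacher and Calaque [WC] proved cyclic formality, and Campos [Ca] proved homotopy BV formality. For dg manifolds, Liao, Stiénon and Xu [LSX] proved that the Todd-twisted HKR maps give an isomorphism of calculi.
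* **Local or continuous cochains.** The HKR theorem for $C^\infty(M)$ holds for local cochains [CGD] and for continuous cochains [Co, P, N]. Antweiler [A] proved formality theorems for continuous cochains.

For the full complex, [CFL] leaves two questions open, in its introduction and at the end of its §3.

1. Is $\mathrm{HKR}\colon\mathcal V^\bullet\to HH^\bullet(A)$ an isomorphism, at least when $N=M$? (See also [K].)
2. Does $HH^\bullet(A)$ carry a BV structure compatible with its Gerstenhaber structure?

To my knowledge neither question has been answered before.

### New results

Define the contraction of a cochain with a chain by
$$\varphi\cap(a_0\otimes\dots\otimes a_n)=a_0\,\varphi(a_1,\dots,a_n).$$
Let $\mathcal K^n\subset HH^n(A)$ consist of the classes $h$ with $h\cap z=0$ for every Hochschild $n$-cycle $z$. Call a chain *compactly supported* if it is a sum of elementary tensors, each having a compactly supported factor. Write $\mathfrak c=2^{\aleph_0}$.

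**Theorem A.** *Let $N$ be a graded manifold, with $M$ not necessarily compact.*

1. *$\mathcal K$ is an ideal for the cup product and the Gerstenhaber bracket, and $HH^\bullet(A)=\mathrm{HKR}(\mathcal V^\bullet)\oplus\mathcal K^\bullet$.*
2. *Let $v$ be a Berezinian volume with its integral (see §2). The pairing $\langle h,z\rangle=\int (h\cap z)\,v$ is defined for all compactly supported cycles $z$, and its kernel in $HH^\bullet(A)$ is $\mathcal K$. There is a unique operator $\Delta$ on $HH^\bullet(A)/\mathcal K$ with $\langle\Delta h,z\rangle=-\langle h,Bz\rangle$, and*
$$\mathrm{HKR}\colon(\mathcal V^\bullet,\Delta_v)\longrightarrow(HH^\bullet(A)/\mathcal K,\Delta)$$
*is an isomorphism of BV algebras.*

For closed $M$, restricting to multidifferential cochains and using [CF] recovers [CFL, Theorem 5.3]. The next two theorems are the main results. They show that the quotient in Theorem A is necessary.

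**Theorem B.** *We have $\mathcal K^0=\mathcal K^1=0$. If $d\ge1$, then $\dim_{\mathbb R}\mathcal K^n=2^{\mathfrak c}$ for every $n\ge2$. In particular, $\mathrm{HKR}\colon\mathcal V^n\to HH^n(A)$ is then surjective only for $n\le1$.*

**Theorem C.** *If $d\ge2$, no BV operator on $HH^\bullet(A)$ generates the Gerstenhaber bracket.*

In Theorem C the operator is not assumed to be related to a volume or to $B$. The case $d=1$ of Question 2 is not settled here.

**Corollary D.** *If $d\ge1$, the algebra $C^\infty(M)$ has $2^{\mathfrak c}$ pairwise inequivalent commutative associative formal deformations.*

Here is the simplest new class. Choose an $\mathbb R(x)$-linear derivation $D$ of $\mathbb R((x))$ with $D(e^x)=1$. For $a\in C^\infty(\mathbb R)$ with Taylor series $\hat a$ at $0$, choose a smooth function $\psi(a)$ on $\mathbb R\setminus\{0\}$, depending linearly on $a$. Require it to vanish for $x<0$ and to have the termwise differentiable asymptotic expansion $D\hat a$ at $0^+$. Then
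$$a\psi(a')-\psi(aa')+\psi(a)a'$$
is smooth on $\mathbb R$. It is a symmetric cocycle, and §4 shows that it is not a coboundary.

Building derivations from transcendence bases is a classical device in the theory of automatic continuity [D]. It also underlies the folklore fact that $d(e^x)\ne e^x\,dx$ for Kähler differentials. We use the axiom of choice and no further set-theoretic assumption.

## 2. Conventions and standard facts

The manifold $M$ is nonempty, Hausdorff, second countable and without boundary. We have
$$A=\bigoplus_k\Gamma(M,\mathrm{Sym}^kE^*),$$
where $E$ is a $\mathbb Z$-graded vector bundle of finite rank with $E_0=0$. Put $O=C^\infty(M)\subset A$, and let $\varepsilon\colon A\to O$ be the projection.

Modules are regarded as symmetric bimodules. The space $C^n(A,Y)$ is spanned by the homogeneous linear maps $A^{\otimes n}\to Y$, and $\delta$ is the Hochschild differential. The superscript $n$ always counts arguments. Formulas are written for elements of even internal degree, and the Koszul rule supplies the other signs.

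Let $\mathrm{Der}^n(A,Y)$ be the space of alternating cochains that are derivations in each argument. We identify a multivector field with its HKR cochain, so that $\mathcal V^n=\mathrm{Der}^n(A,A)$. Put
$$(\mathrm{Alt}\,\varphi)(a_1,\dots,a_n)=\frac1{n!}\sum_\sigma\mathrm{sgn}(\sigma)\,\varphi(a_{\sigma(1)},\dots,a_{\sigma(n)}).$$
We use three standard facts; see [G], [L, §1.3] and [CFL, Theorem 5.1].

**(F1)** Multiderivations are cocycles. The map $\mathrm{Alt}$ kills coboundaries and sends cocycles to multiderivations. Hence, naturally in $Y$,
$$HH^n(A,Y)=\mathrm{Der}^n(A,Y)\oplus K^n(Y),\qquad K^n(Y):=\ker\mathrm{Alt}.$$

**(F2)** The map $\mathrm{HKR}\colon\mathcal V^\bullet\to HH^\bullet(A)$ is a morphism of Gerstenhaber algebras. Also, $\mathrm{Alt}(\varphi\cup\psi)$ and $\mathrm{Alt}(\varphi\circ\psi)$ depend only on $\mathrm{Alt}\,\varphi$ and $\mathrm{Alt}\,\psi$, as one sees by reindexing the sums over permutations. Here $\circ$ is Gerstenhaber's composition.

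**(F3)** Let $a$ be a function and $X$ a vector field, both of internal degree $0$. Up to sign, their brackets with a cochain $\varphi$ are
$$(\iota_a\varphi)(a_1,\dots,a_{n-1})=\sum_{i=0}^{n-1}(-1)^i\varphi(a_1,\dots,a_i,a,a_{i+1},\dots,a_{n-1}),$$
$$(L_X\varphi)(a_1,\dots,a_n)=X\varphi(a_1,\dots,a_n)-\sum_i\varphi(a_1,\dots,Xa_i,\dots,a_n).$$
We have $\iota_a\delta=-\delta\iota_a$ for coefficients in any module. We have $L_X\delta=\delta L_X$ for coefficients in any module on which $X$ acts by the Leibniz rule.

A Berezinian volume $v$ gives a divergence satisfying $\mathrm{div}(aX)=a\,\mathrm{div}X+X(a)$, which extends to the BV operator $\Delta_v$ on $\mathcal V^\bullet$. As in [CFL], we use two properties of its integral on compactly supported functions:

* $\int\mathrm{div}(X)\,v=0$ for compactly supported $X$;
* if $\int aa'\,v=0$ for all compactly supported $a$, then $a'=0$.

Berezin integration has these properties when $E$ is odd. If $E$ has an even part, fibrewise polynomial functions cannot be integrated. The adjointness in Theorem A(2) must then be read as the unintegrated identity (3.2), which holds in general. No other result of this paper uses integration.

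## 3. Proof of Theorem A

For $p\in M$, let $\mathfrak m_p$ be the kernel of $a\mapsto\varepsilon(a)(p)$, and put $\mathbb R_p=A/\mathfrak m_p$.

**Lemma 1.** *$K^n(A/\mathfrak m_p^k)=0$ for all $n$, $p$ and $k$.*

*Proof.* The complex $C^\bullet(A,\mathbb R_p)$ is dual to the bar complex computing $\mathrm{Tor}^A(\mathbb R_p,\mathbb R_p)$. These groups do not change if we invert the elements of $O$ that are nonzero at $p$. The resulting algebra is $O_p\otimes P$, where $O_p$ is the ring of smooth germs and $P=\mathrm{Sym}(E_p^*)$.

By Hadamard's lemma, coordinates centred at $p$ form a regular sequence generating the maximal ideal of $O_p$. Tensor their Koszul complex with the Koszul resolution of $\mathbb R$ over $P$. This gives
$$\mathrm{Tor}_n^A(\mathbb R_p,\mathbb R_p)\cong\Lambda^n(\mathfrak m_p/\mathfrak m_p^2),$$
where the exterior power is graded. This space is finite-dimensional, and its dual is $\mathrm{Der}^n(A,\mathbb R_p)$. Comparing dimensions in (F1) gives $K^n(\mathbb R_p)=0$.

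The functor $K^n$ is half exact, because it is a natural direct summand of $HH^n(A,-)$. The module $A/\mathfrak m_p^k$ has a finite filtration whose quotients are shifts of $\mathbb R_p$. The lemma follows by induction on its length. ∎

**Proof of part 1.** We show that $\mathcal K^n=K^n(A)$. Part 1 then follows from (F1) and (F2).

Let $h\in K^n(A)$ and let $z$ be a cycle. By Lemma 1, $h$ maps to zero in $HH^n(A,A/\mathfrak m_p^k)$. Coboundaries contract to zero with cycles, so
$$h\cap z\in\bigcap_{p,k}\mathfrak m_p^k=0.$$

Conversely, $z=\sum_\sigma\mathrm{sgn}(\sigma)\,a_0\otimes a_{\sigma(1)}\otimes\dots\otimes a_{\sigma(n)}$ is a cycle, and for every class $h$,
$$h\cap z=n!\,a_0\,(\mathrm{Alt}\,h)(a_1,\dots,a_n).\tag{3.1}$$
Thus $h\in\mathcal K^n$ implies $\mathrm{Alt}\,h=0$.

**Proof of part 2.** Let $h\in HH^n(A)$ and $\gamma=\mathrm{Alt}\,h$. By part 1, $h\cap z=\gamma\cap z$ for every cycle $z$. Since $\gamma$ is local, this function has compact support when $z$ does. So the pairing is defined and vanishes on $\mathcal K$.

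If $\gamma\ne0$, then (3.1) with a suitable compactly supported $a_0$ gives $\langle h,z\rangle\ne0$. Hence the kernel is exactly $\mathcal K$, and there is at most one operator $\Delta$ as stated.

The operator $\Delta_v$ equals $\mathrm{div}$ on vector fields and anticommutes with contraction by exact one-forms. Since $\iota_a\gamma=n\gamma(a,\dots)$, it follows that
$$(\Delta_v\gamma)(a_1,\dots,a_{n-1})=n\,\mathrm{div}\big(\gamma(\,\cdot\,,a_1,\dots,a_{n-1})\big).$$

The chain $B(a_0\otimes\dots\otimes a_{n-1})$ is the signed sum of the $n$ tensors $1\otimes(\text{cyclic permutation})$, plus tensors with a $1$ in a later slot. The latter are killed by $\gamma$, so the contraction of $\gamma$ with this chain is $n\gamma(a_0,\dots,a_{n-1})$. Since $B$ preserves cycles, every cycle $z=\sum a_0\otimes\dots\otimes a_{n-1}$ satisfies
$$(\Delta_v\gamma)\cap z+h\cap Bz=\mathrm{div}\Big(n\sum a_0\,\gamma(\,\cdot\,,a_1,\dots,a_{n-1})\Big).\tag{3.2}$$

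If $z$ is compactly supported, so are $Bz$ and the vector field on the right. Integration gives $\langle\Delta_v\gamma,z\rangle=-\langle h,Bz\rangle$. Thus $\Delta$ exists, and it corresponds to $\Delta_v$ under the Gerstenhaber isomorphism $\mathcal V^\bullet\cong HH^\bullet(A)/\mathcal K$. ∎

## 4. Classes supported at a point

From now on $d\ge1$. Fix $p\in M$ and functions $x_1,\dots,x_d\in O$ that are coordinates centred at $p$. Put
$$O'=C^\infty(M\setminus\{p\}),\qquad Q=O'/O.$$
An element of $Q$ is determined by its germ on a punctured neighbourhood of $p$.

A function vanishing near $p$ is a product of two such functions, so it is killed by every derivation $O\to Q$. Hence multiderivations with values in $Q$ depend only on germs at $p$.

### 4.1 The connecting map

Let $\omega\in\mathrm{Der}^m(O,Q)$ with $m\ge1$, and choose a linear lift $\tilde\omega\colon O^{\otimes m}\to O'$. Then $\delta\tilde\omega$ takes values in $O$, and the class
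$$c(\omega)=[\delta\tilde\omega]\in HH^{m+1}(O)$$
does not depend on the lift. Call $\omega$ *vertical* if it vanishes whenever one of its arguments is a coordinate $x_i$.

**Lemma 2.**

1. *The map $c$ is injective on vertical multiderivations.*
2. *Suppose $h\in HH^2(O)$ is annihilated by every function vanishing near $p$. Then $h=c(\theta)$ for a unique vertical derivation $\theta$.*

*Proof.* (1) Suppose $\delta\tilde\omega=\delta\psi$, where $\psi$ takes values in $O$. By (F1), $\xi=\mathrm{Alt}(\tilde\omega-\psi)$ is an $O'$-valued multiderivation lifting $\omega$. Evaluated at any point other than $p$, it is a point derivation of $O$ in each argument. So on a punctured neighbourhood of $p$,
$$\xi(a_1,\dots,a_m)=\sum\xi(x_{i_1},\dots,x_{i_m})\,\partial_{i_1}a_1\cdots\partial_{i_m}a_m.$$
The coefficients lie in $O$ because $\omega$ is vertical. Hence $\xi$ takes values in $O$, and $\omega=0$.

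(2) Let $\varphi$ represent $h$. Choose $\chi_j\in C_c^\infty(M\setminus\{p\})$, with supports locally finite in $M\setminus\{p\}$, such that $\sum\chi_j^2=1$ there. By hypothesis $\chi_j\varphi=\delta\psi_j$ for some $\psi_j\in C^1(O,O)$. Then $\psi=\sum\chi_j\psi_j$ takes values in $O'$, and $\delta\psi=\varphi$.

Let $\chi$ be a cutoff function supported in the chart and equal to $1$ near $p$. Subtract from $\psi$ the vector field $\chi\sum_i\psi(x_i)\partial_i$ on $M\setminus\{p\}$. This does not change $\delta\psi$. The reduction of the new $\psi$ modulo $O$ is a vertical derivation $\theta$ with $c(\theta)=h$. Uniqueness follows from (1). ∎

### 4.2 A submodule of $Q$ that is a vector space over formal fractions

Let $\hat a$ denote the Taylor series of $a\in O$ at $p$, and let $I=\{a:\hat a=0\}$ be the ideal of flat functions. By Borel's theorem, $O/I=\mathbb R[[x_1,\dots,x_d]]$. Let $F$ be the fraction field of this ring, and put $F_0=\mathbb R(x_1,\dots,x_d)\subset F$.

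Choose real numbers $\alpha_1,\dots,\alpha_d$, linearly independent over $\mathbb Q$, with $\alpha_d=1$ and $\alpha_i>1$ for $i<d$. Write $t=x_d$ and define
$$Z=\{x:\ t>0,\ \ t^{\alpha_i}\le x_i\le2t^{\alpha_i}\text{ for }i<d\}.$$
This set is closed in a punctured neighbourhood of $p$. Near $p$, the norm $|x|$ is comparable to $t$ on $Z$.

Call $g\in O'$ *moderate* if each of its partial derivatives, including $g$ itself, is bounded near $p$ by a power of $1/|x|$. Let $\tilde G$ consist of the moderate functions that, near $p$, vanish outside $Z$. Let $G$ be the image of $\tilde G$ in $Q$.

Choose $\rho\in C_c^\infty((1,2))$ with $\rho\ge0$ and $\rho(3/2)=1$. Let $\eta\in\tilde G$ be given near $p$ by
$$\eta=\prod_{i<d}\rho(x_i/t^{\alpha_i})\quad(t>0),\qquad\eta=0\quad(t\le0).$$
It takes both values $0$ and $1$ arbitrarily near $p$, so its class in $G$ is nonzero. We denote this class by $\eta$ as well.

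**Lemma 3.** *The ideal $I$ annihilates $G$, and every $a\in O\setminus I$ acts bijectively on $G$. Thus $G$ is a nonzero $F$-vector space. It is stable under $\partial_1$, which satisfies the Leibniz rule for the action of $F$.*

*Proof.* All derivatives of the product of a flat function and a moderate function decay faster than every power of $|x|$. Such a product extends to a flat smooth function, so $IG=0$.

Let $\hat a\ne0$. The weights $\alpha\cdot\nu$, for $\nu\in\mathbb N^d$, are pairwise distinct, and only finitely many lie below any given bound. So $\hat a$ has a unique nonzero term $a_\nu x^\nu$ of least weight $w$. On $Z$, each monomial $x^\mu$ is comparable to $t^{\alpha\cdot\mu}$. Taylor's formula of order greater than $w$ gives
$$a=a_\nu x^\nu+o(t^w)\quad\text{on }Z.$$
Hence $|a|\ge Ct^w$ on $Z$ near $p$, with $C>0$. Every derivative of $1/a$ is therefore bounded there by a power of $1/|x|$.

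It follows that division by $a$, followed by extension by zero outside $Z$, preserves the germs of elements of $\tilde G$. If such a germ is smooth at $p$, then it is flat, because it vanishes for $t<0$. Its quotient by $a$ is then flat too. So division by $a$ descends to $G$ and is inverse to multiplication by $a$.

Stability under $\partial_1$ is clear. The Leibniz rule passes from $O$ to $F$ by the quotient rule. ∎

Let $\Omega=\Omega_{F/F_0}$ be the $F$-vector space of Kähler differentials, and put
$$W^m=\mathrm{Hom}_F(\Lambda_F^m\Omega,G).$$
We write $da$ for $d\hat a\in\Omega$. These elements span $\Omega$, and $dx_i=0$. So the formula
$$\omega(a_1,\dots,a_m)=\omega(da_1\wedge\dots\wedge da_m)$$
embeds $W^m$ in the space of vertical multiderivations.

### 4.3 Passing to the graded algebra

Fix a trivialization of $E$ near $p$. Germs of elements of $A$ then form the algebra $O_p\otimes P$, as in Lemma 1. Let $A'$ be the algebra of functions on the restriction of $N$ to $M\setminus\{p\}$. Then $A'/A=Q\otimes P$.

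Each $\omega\in W^m$ extends to a multiderivation $\omega_P\in\mathrm{Der}^m(A,A'/A)$ of internal degree $0$, by
$$\omega_P(a_1s_1,\dots,a_ms_m)=\omega(a_1,\dots,a_m)\,s_1\cdots s_m\qquad(a_i\in O_p,\ s_i\in P).$$
Choose an $A'$-valued lift $\tilde\omega_P$ of degree $0$, and put
$$c_A(\omega)=[\delta\tilde\omega_P]\in HH^{m+1}(A).$$
This class is represented by an $A'$-valued coboundary, so $\mathrm{Alt}$ kills it. Thus $c_A(\omega)\in\mathcal K^{m+1}$.

Restricting the arguments to $O$ and applying $\varepsilon$ to the values gives an $O$-linear chain map $r\colon C^\bullet(A,A)\to C^\bullet(O,O)$. By construction,
$$r\,c_A=c.\tag{4.1}$$

### 4.4 Proof of Theorem B

The map $\mathrm{Alt}$ is the identity for $n\le1$, so $\mathcal K^0=\mathcal K^1=0$.

Let $n\ge2$. By (4.1) and Lemma 2, the map $c_A\colon W^{n-1}\to\mathcal K^n$ is injective.

Distinct exponentials $e^{\mu x_1}$ are linearly independent over polynomials. Hence the series $e^{\lambda x_1}$, with $\lambda$ in a $\mathbb Q$-basis of $\mathbb R$, are algebraically independent over $F_0$. In characteristic zero, their differentials are then linearly independent in $\Omega$. Therefore $\dim_F\Lambda^{n-1}\Omega\ge\mathfrak c$. Since $G\ne0$, we get $|W^{n-1}|\ge2^{\mathfrak c}$.

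On the other hand $|A|=\mathfrak c$, so $|C^n(A,A)|\le2^{\mathfrak c}$. Thus $|\mathcal K^n|=2^{\mathfrak c}$. A real vector space of cardinality greater than $\mathfrak c$ has dimension equal to its cardinality. ∎

### 4.5 Proof of Corollary D

The space $\tilde G$ is closed under multiplication, and $\tilde G\cap O=\tilde G\cap I$ is an ideal in it. So $G$ is a commutative $F$-algebra, not assumed unital. Choose an $\mathbb R$-linear section $s\colon G\to\tilde G$. For an $F_0$-linear derivation $D$ of $F$, define
$$\Phi(a)=a+\sum_{j\ge1}\frac{\hbar^j}{j!}\,s\big(D^j(\hat a)\,\eta^j\big).$$
This extends to an injective $\mathbb R[[\hbar]]$-linear map $O[[\hbar]]\to O'[[\hbar]]$. It fixes $1$ and every element of $I[[\hbar]]$.

By the Leibniz formula for $D^j$, each coefficient of $\Phi(a)\Phi(a')-\Phi(aa')$ lies in $\tilde G$ and has zero image in $G$. So this difference lies in $\hbar I[[\hbar]]$, and the image of $\Phi$ is a subalgebra.

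Pulling back its product gives a commutative associative deformation of $O$. Its first-order class is $c(\theta)$, where $\theta(a)=D(\hat a)\eta$. By Lemma 2, distinct derivations $D$ give distinct classes, hence inequivalent deformations. There are $2^{\mathfrak c}$ such derivations. ∎

## 5. Proof of Theorem C

Let $d\ge2$, and suppose that $\Delta$ is a BV operator on $HH^\bullet(A)$ generating the Gerstenhaber bracket. We will extract from $\Delta$ a map $S\colon W^2\to Q$. Integration along segments crossing $Z$ will show that no such map exists.

### Step 1. Choice of coordinates

The operator $\Delta$ has total degree $-1$. Since $\Delta^2=0$, it is a derivation of the bracket. This identity and the identity saying that $\Delta$ generates the bracket remain true for the component of $\Delta$ that maps each $HH^n$ to $HH^{n-1}$. Replace $\Delta$ by that component, which preserves internal degree. We will not use $\Delta^2=0$ again.

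By (F3), for $a\in O$ and a vector field $X$ of degree $0$,
$$\Delta(ah)=a\,\Delta h\pm\iota_ah,\qquad\Delta(L_Xh)=L_X\Delta h\pm\iota_{\Delta X}h.\tag{5.1}$$
The signs depend only on the degree of $h$ and play no role below.

Take a vector field $X$ on $M$ with $X(p)\ne0$, supported where $E$ has been trivialized. Lift it to $A$ by letting it act trivially on $P$. For $g\in O$, (5.1) gives
$$\varepsilon\Delta(gX)=g\,\varepsilon\Delta X\pm X(g).$$
By solving a linear ordinary differential equation along $X$, we find $g$ with $g(p)\ne0$ for which the right side vanishes near $p$. Replace $X$ by $gX$ and choose coordinates that straighten it. Then
$$X=\partial_1\quad\text{and}\quad\varepsilon\Delta X=0\qquad\text{near }p.\tag{5.2}$$

Carry out the constructions of §4 in these coordinates, and write $\partial=\partial_1$. Since $\partial$ preserves $F_0$, the Lie derivative
$$\nabla(u\,du')=(\partial u)\,du'+u\,d(\partial u')$$
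is well defined on $\Omega$. It extends to $\Lambda^2\Omega$. The operator $L_X$ preserves $W^2$, where it is given by
$$(L\omega)(w)=\partial(\omega(w))-\omega(\nabla w).$$

### Step 2. The map $S$

Let $y\in O$ equal $e^{x_2}$ near $p$.

**Lemma 4.** *There are an $\mathbb R$-linear map $S\colon W^2\to Q$ and a constant $\kappa=\pm2$ such that, for all $a\in O$ and $\omega\in W^2$,*
$$S(a\omega)=a\,S(\omega)+\kappa\,\omega(a,y),\qquad S(L\omega)=\partial S(\omega).\tag{5.3}$$

*Proof.* Applying (F3) to the lift $\tilde\omega_P$ gives
$$a\,c_A(\omega)=c_A(a\omega),\qquad L_Xc_A(\omega)=c_A(L\omega),\qquad r\big(\iota_uc_A(\omega)\big)=-2\,c\big(\omega(\varepsilon u,\cdot\,)\big)$$
for every $u\in A$ of degree $0$. Also, $r$ commutes with $L_X$.

Put $\Delta'(\omega)=r\Delta c_A(\omega)\in HH^2(O)$. Then (5.1) and (5.2) give
$$\Delta'(a\omega)=a\,\Delta'(\omega)+\kappa\,c\big(\omega(a,\cdot\,)\big),\qquad\Delta'(L\omega)=L_X\Delta'(\omega).$$
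If $a\in I$, then $a\omega=0$ and $\omega(a,\cdot\,)=0$, so $a\Delta'(\omega)=0$. By Lemma 2, $\Delta'(\omega)=c(\theta_\omega)$ for a unique vertical derivation $\theta_\omega$.

The derivations $a\theta_\omega$, $\omega(a,\cdot\,)$ and $L_X\theta_\omega$ are all vertical. The last is vertical because each $Xx_i$ is constant near $p$. Uniqueness therefore gives
$$\theta_{a\omega}=a\theta_\omega+\kappa\,\omega(a,\cdot\,),\qquad\theta_{L\omega}=L_X\theta_\omega.$$
Set $S(\omega)=\theta_\omega(y)$. Since $Xy=0$ near $p$, we obtain (5.3). ∎

**Lemma 5.** *Every representative $g\in O'$ of $S(\omega)$ satisfies $|g|\le|x|^{-k}$ near $p$, for some $k$.*

*Proof.* By (5.3), $Ig\subset O$. Suppose the bound fails for every $k$. Choose points $p_j\to p$, with $r_j=|p_j|<1$, such that $r_{j+1}<r_j/4$ and $|g(p_j)|\ge r_j^{-2j}$.

Let $\chi$ be a bump function supported in the ball of radius $1/2$, with $\chi(0)=1$. Put
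$$a(x)=\sum_jr_j^{\,j}\,\chi\big((x-p_j)/r_j\big).$$
The summands have disjoint supports. The derivatives of order $l$ of the $j$th summand are bounded by $C_l\,r_j^{\,j-l}$. Hence $a\in I$. But $|(ag)(p_j)|\ge r_j^{-j}$ is unbounded, which contradicts $ag\in O$. ∎

### Step 3. Integration across $Z$

For $g\in O'$ and small $t>0$, define
$$\tau(g)(t)=\int_0^tg\big(s,\tfrac32t^{\alpha_2},\dots,\tfrac32t^{\alpha_{d-1}},t\big)\,ds.$$
For $d=2$ the integrand is $g(s,t)$. On the segment of integration, $|x|$ is comparable to $t$.

Let $\Sigma=\mathbb N\alpha_2+\dots+\mathbb N\alpha_d$. Let $T$ be the space of germs at $0^+$ of the form
$$(\text{a finite linear combination of powers }t^\sigma,\ \sigma\in\Sigma)+o(t^{\alpha_1}).$$
Since $\alpha_d=1$, Taylor's formula gives $\tau(O)\subset T$. So $\tau$ induces a linear map $\bar\tau$ from $Q$ to the space of germs modulo $T$.

For small $t$ we have $2t^{\alpha_1}<t$, and hence $\tau(\eta)(t)=t^{\alpha_1}\int\rho$. Rational independence gives $\alpha_1\notin\Sigma$, so $t^{\alpha_1}\notin T$. Thus
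$$\bar\tau(\eta)\ne0.\tag{5.4}$$

The polynomial $q=x_1(x_d-x_1)$ vanishes at both ends of the segment. Therefore $\tau(\partial(qg))=0$ for all $g\in O'$.

The space $W^2$ is an $F$-vector space, and $dq=0$ in $\Omega$. So (5.3) gives $S(\omega)=q\,S(q^{-1}\omega)$. It follows that
$$\bar\tau\big(S(L\omega)\big)=\bar\tau\big(\partial(q\,S(q^{-1}\omega))\big)=0\qquad\text{for all }\omega\in W^2.\tag{5.5}$$

### Step 4. Elements in the image of $L$

Let $f\in O$ equal $\Gamma(1+x_1)$ near $p$, where $\Gamma$ is Euler's Gamma function.

**Lemma 6.** *There is an $F$-linear map $\ell_0\colon\Lambda^2\Omega\to F$ with $\ell_0(df\wedge dy)=1$ and the following property. For every $g\in G$, the element $\ell_0\,g\colon w\mapsto\ell_0(w)g$ of $W^2$ lies in $L(W^2)$.*

*Proof.* Hölder's theorem [H] says that $\Gamma$ satisfies no nontrivial algebraic differential equation with polynomial coefficients. It implies that $y,f,\partial f,\partial^2f,\dots$ are algebraically independent over $F_0$. Indeed, these series converge, so a polynomial relation would hold between the functions near $p$. Fix $x_2,\dots,x_d$ and regard the relation as a polynomial in $x_1,f,\partial f,\dots$. By Hölder's theorem all its coefficients vanish. These coefficients are polynomials in $x_2,\dots,x_d,e^{x_2}$, so they are zero polynomials.

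Put $w_0=df\wedge dy$. The elements $\nabla^kw_0=d(\partial^kf)\wedge dy$, for $k\ge0$, are therefore linearly independent over $F$.

Let $F[\partial]$ be the ring of differential operators. It acts on $\Lambda^2\Omega$ with $\partial$ acting as $\nabla$. We have just shown that $w_0$ generates a free submodule.

Let $\Psi=F((\partial^{-1}))$ be the division ring of formal pseudodifferential operators $\sum_{k\le k_0}u_k\partial^k$. It contains $F[\partial]$, so it is a divisible left $F[\partial]$-module. Every left ideal of $F[\partial]$ is principal, by the Euclidean algorithm. By Baer's criterion, $\Psi$ is injective. Hence there is an $F[\partial]$-linear map
$$\ell\colon\Lambda^2\Omega\to\Psi,\qquad\ell(w_0)=1.$$

Write $\ell(w)=\sum_k\ell_k(w)\partial^k$. Each $\ell_k$ is $F$-linear, and $\ell_0(w_0)=1$. For fixed $w$, we have $\ell_k(w)=0$ for all large $k$. Comparing coefficients in $\ell(\nabla w)=\partial\circ\ell(w)$ gives
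$$\ell_k(\nabla w)=\partial(\ell_k(w))+\ell_{k-1}(w).$$
Consequently, for $g\in G$,
$$L(\ell_k\,g)=\ell_k\,\partial g-\ell_{k-1}\,g.$$

The sum $\omega=-\sum_{k\ge1}\ell_k\,\partial^{k-1}g$ is finite on each $w$, so it defines an element of $W^2$. By the last identity $L\omega$ telescopes, and $L\omega=\ell_0\,g$. ∎

### Step 5. The contradiction

Take $\omega=\ell_0\,\eta$, and let $g\in O'$ represent $S(\omega)$. By Lemma 5, $|g|\le|x|^{-k}$ near $p$ for some $k$.

Let $a$ be $f$ minus its Taylor polynomial of some degree greater than $k+\alpha_1$. Polynomials have zero differential in $\Omega$, so $da=df$ and
$$\omega(a,y)=\ell_0(df\wedge dy)\,\eta=\eta.$$
Near $p$ we have $|ag|\le C|x|^{\alpha_1}$. Hence $|\tau(ag)(t)|\le C't^{\alpha_1+1}$, and $\bar\tau(aS(\omega))=0$.

By Lemma 6, $a\omega=\ell_0\,(a\eta)$ lies in $L(W^2)$. Now (5.5) and (5.3) give
$$0=\bar\tau\big(S(a\omega)\big)=\bar\tau\big(aS(\omega)\big)+\kappa\,\bar\tau\big(\omega(a,y)\big)=\kappa\,\bar\tau(\eta).$$
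This contradicts (5.4), and Theorem C is proved. ∎

The proof uses only $HH^n(A)$ for $n\le3$. It therefore applies whether $HH^\bullet(A)$ is defined as the direct sum or as the product of the spaces $HH^n(A)$.
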